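# A harmonic-mean proof of weak-type interpolation for noncommutative maximal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dirksen's Boyd-type interpolation theorem for noncommutative maximal operators of restricted weak type, in full generality and with a slightly smaller constant. The inequality $y\le a$ is equivalent to $y^{1/2}a^{-1}y^{1/2}\le 1$, which is linear in $a^{-1}$. Weak-type estimates have the same form, so they can simply be added. The majorant is then the inverse of a weighted sum of the weak-type projections, which need not be made nested or orthogonal.

## 1. The theorem

Let $(\mathcal M,\tau)$ and $(\mathcal N,\sigma)$ be von Neumann algebras with normal semifinite faithful traces. Write $L^0(\mathcal M)$ for the algebra of $\tau$-measurable operators, $e^\perp=1-e$ for a projection $e$, and
$$\mu_t(x)=\inf\{v>0:\ \tau(\chi_{(v,\infty)}(|x|))\le t\}.$$
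The same notation is used for $\mathcal N$ and for functions on $(0,\infty)$. We write $g\prec\prec h$ if $\int_0^t\mu(g)\le\int_0^t\mu(h)$ for all $t>0$.

A symmetric Banach function space $E$ on $(0,\infty)$ is *fully symmetric* if $g\prec\prec h$ and $h\in E$ imply $g\in E$ and $\|g\|_E\le\|h\|_E$. Its Boyd indices are denoted by $p_E\le q_E$. Put $\|x\|_{E(\mathcal M)}=\|\mu(x)\|_E$ and, for positive operators $y_\alpha$,
$$\|(y_\alpha)\|_{E(\mathcal N;\ell^\infty)}=\inf\{\|a\|_{E(\mathcal N)}:\ y_\alpha\le a\text{ for all }\alpha\}.$$

Fix exponents
$$1\le p<p'<q'<q<\infty\qquad\text{or}\qquad 1\le p<p'<q'=q=\infty .$$
The primes do not denote conjugate exponents. Let $X=L^{p,1}(\mathcal M)+L^{q,1}(\mathcal M)$, where $\|x\|_{r,1}=\int_0^\infty t^{1/r-1}\mu_t(x)\,dt$ and $L^{\infty,1}(\mathcal M)$ means $\mathcal M$.

We consider an arbitrary family of maps $T_\alpha:X_+\to L^0(\mathcal N)_+$ that are *order preserving* and *sublinear*:
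$$x\le y\ \Rightarrow\ T_\alpha(x)\le T_\alpha(y),\qquad T_\alpha(cx+dy)\le cT_\alpha(x)+dT_\alpha(y)\quad(c,d\ge0).$$
For $r<\infty$, the family has *restricted weak type $(r,r)$* with constant $C_r$ if, for every projection $f\in\mathcal M$ of finite trace and every $\lambda>0$, there is a projection $e\in\mathcal N$ with
$$\sigma(e^\perp)\le (C_r/\lambda)^r\,\tau(f),\qquad eT_\alpha(f)e\le\lambda\quad\text{for all }\alpha .$$
Restricted weak type $(\infty,\infty)$ means that $T_\alpha(f)\le C_\infty$ for all projections $f$ and all $\alpha$.

Calderón's operator $S=S_{p',q'}$ is
$$Sg(t)=\frac1{p'}\int_0^1u^{1/p'-1}g(tu)\,du+\frac1{q'}\int_1^\infty u^{1/q'-1}g(tu)\,du,\tag{1}$$
with the second term omitted if $q'=\infty$. It preserves the class of nonnegative decreasing functions. Finally, put
$$\gamma=\sum_{l\ge1}2^{-l(1-p/p')}\le\frac{p'}{(p'-p)\ln2},\qquad \delta=\sum_{l\le0}2^{l(q/q'-1)}\le1+\frac{q'}{(q-q')\ln 2},$$
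with $\delta=0$ if $q=\infty$.

**Theorem.** *Suppose that $(T_\alpha)$ has restricted weak types $(p,p)$ and $(q,q)$. Let $B=4\max\{C_p,C_q\}(\gamma+\delta)$.*

*(i) If $x\in L^0(\mathcal M)_+$ and $\int_0^1S\mu(x)<\infty$, then $x\in X$ and there is $a\in L^0(\mathcal N)_+$ such that*
$$T_\alpha(x)\le a\quad\text{for all }\alpha,\qquad \mu(a)\prec\prec B\,S\mu(x).$$

*(ii) Let $E$ be fully symmetric, with $p'<p_E$ and either $q_E<q'$ or $q=\infty$. Then for all $x\in E(\mathcal M)_+$,*
$$\|(T_\alpha(x))\|_{E(\mathcal N;\ell^\infty)}\le B\,\|S_{p',q'}\|_{E\to E}\,\|x\|_{E(\mathcal M)}.$$

The constant $B$ is $O((p'-p)^{-1})$ as $p'\downarrow p$ and $O((q-q')^{-1})$ as $q'\uparrow q$. Thus (ii) is Dirksen's main theorem [6, Theorems 1.1 and 5.2]. His constant is $16\kappa\max\{\gamma,\delta\}$ with $\kappa\ge\max\{C_p,C_q\}$, so it is at least $2B$.

## 2. Earlier proofs and what is new

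Junge and Xu [11] proved the result for $E=L^r$, assuming weak type $(p,p)$ and strong type $(q,q)$. Bekjan, Chen and Osękowski [2] treated symmetric spaces and Orlicz moments under weak type $(p,p)$ and strong type $(\infty,\infty)$. The general theorem is due to Dirksen [6].

The simplest earlier proof I know is that of Cadilhac and Ricard [4, Theorem 3.3]. It is written for linear maps and $E=L^r$. Their Remarks 3.6 and 3.8 indicate the extensions to symmetric spaces, subadditive maps and restricted weak type. The method was adapted to weak Orlicz types in [9].

The main difficulty is to find a common majorant of the operators $T_\alpha(f)$ when $f$ is a projection. Both [6] and [4] do this in three stages.

1. They replace the weak-type projections by infinite meets, to obtain a monotone chain, and estimate the traces again.
2. They take successive differences along the chain, which writes $T_\alpha(f)$ as an infinite block matrix.
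3. They dominate this matrix by a weighted block diagonal. Dirksen uses a Cauchy–Schwarz estimate of the off-diagonal blocks. Cadilhac and Ricard isolate a weighted pinching inequality [4, Lemma 3.1] and apply it to truncations.

**The present proof removes all three stages.** It uses instead the equivalence
$$z^*z\le\lambda\iff zz^*\le\lambda.\tag{2}$$
This holds for measurable $z$ and scalar $\lambda>0$, because both sides say that $z$ is bounded with $\|z\|^2\le\lambda$. By (2), the hypothesis $eye\le\lambda$ reads $y^{1/2}ey^{1/2}\le\lambda$. Such inequalities can be added, whatever the relative position of the projections $e$.

The passage from finite sums of projections to a general $x$ is also simpler. In [6] it uses an auxiliary weak-type estimate and a division into cases. In [4] it uses continuity of each map on $L^r$, obtained by real interpolation. Here one dominating element suffices.

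The remaining ingredients are not new. The dyadic reduction to projections and the choice of weights follow [6], in the tradition of Stein–Weiss [13] and Calderón [5]. The equivalence (3) below is the usual way to prove that inversion reverses order. Our majorant is a kind of harmonic mean, or parallel sum in the sense of Anderson and Duffin [1]. The dominating element is borrowed from the usual proof that positive maps on Banach lattices are continuous. I have not found harmonic means used for this interpolation problem before.

## 3. Standard facts

Besides (2) and the spectral theorem, we use the following facts [7, 8].

**(A)** $L^0(\mathcal N)$ is an ordered $*$-algebra. In the measure topology, multiplication is continuous and the positive cone is closed. If $0\le y\le z$, then $\mu(y)\le\mu(z)$.

**(B)** A decreasing sequence $(z_n)_{n\ge0}$ in $L^0(\mathcal N)_+$ has a greatest lower bound in $L^0(\mathcal N)_+$. Indeed, conjugation by $(1+z_0)^{-1/2}$ reduces this to the bounded case.

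**(C)** If $e,g$ are projections with $e\wedge g=0$, then $\sigma(g)\le\sigma(e^\perp)$.

**(D)** The functionals $z\mapsto\int_0^t\mu(z)$, $t>0$, are equivalent complete norms on $L^1(\mathcal N)+\mathcal N$. The spaces $L^{r,1}$ are also complete. In all these spaces, norm convergence implies convergence in measure.

To deduce (ii) from (i) we use two commutative facts. Every symmetric Banach function space lies in $L^1+L^\infty$ [12, Chapter II]. The operator $S_{p',q'}$ is bounded on $E$ if $p'<p_E$ and either $q_E<q'$ or $q'=\infty$ [3]. The second fact only ensures that the right-hand side of (ii) is finite.

## 4. Proof of the theorem

### Step 1. The majorant

**Lemma.** *Let $k$ range over $\mathbb Z$ or over $\{0,1,2,\dots\}$. Let $\lambda_k,b_k>0$, with $(\lambda_k)$ decreasing and $\sum_k\lambda_k/b_k\le1$. Let $y_\alpha\in L^0(\mathcal N)_+$, and let $e_k\in\mathcal N$ be projections such that*
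$$e_ky_\alpha e_k\le\lambda_k\quad\text{for all }k,\alpha,\qquad \inf_{k\le0}\sigma(e_k^\perp)=0 .$$
*Then there is $a\in L^0(\mathcal N)_+$ such that $y_\alpha\le a$ for all $\alpha$, and $\mu_t(a)\le b_k$ whenever $t\ge\sigma(e_k^\perp)$.*

*Proof.* For $n\ge0$ put
$$h_n=\sum_{k\le n}\frac{e_k}{b_k}.$$
The series converges in norm, since $\sum_{k\le n}1/b_k\le1/\lambda_n$.

Let $k\le n$ and $g=\chi_{[0,1/b_k)}(h_n)$. A unit vector $\xi$ in the range of $g$ has $\langle h_n\xi,\xi\rangle<1/b_k$. A unit vector in the range of $e_k$ has $\langle h_n\xi,\xi\rangle\ge1/b_k$. Hence $g\wedge e_k=0$, and $\sigma(g)\le\sigma(e_k^\perp)$ by (C).

The kernel projection of $h_n$ lies below every such $g$, so it is zero. Then $g=\chi_{(b_k,\infty)}(h_n^{-1})$. Thus $h_n^{-1}$ is measurable, and $\mu_t(h_n^{-1})\le b_k$ whenever $k\le n$ and $t\ge\sigma(e_k^\perp)$.

For any $y\in L^0(\mathcal N)_+$, conjugation and (2) give
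$$y\le h_n^{-1}\iff h_n^{1/2}yh_n^{1/2}\le1\iff y^{1/2}h_ny^{1/2}\le1.\tag{3}$$
Applying (2) to $z=y_\alpha^{1/2}e_k$ and summing, we get
$$y_\alpha^{1/2}h_ny_\alpha^{1/2}=\sum_{k\le n}\frac{y_\alpha^{1/2}e_ky_\alpha^{1/2}}{b_k}\le\sum_k\frac{\lambda_k}{b_k}\le1 .$$
So $y_\alpha\le h_n^{-1}$ for all $\alpha$ and $n$. The sequence $(h_n^{-1})$ decreases, by (3) with $y=h_{n+1}^{-1}$. By (B) we may take $a=\inf_nh_n^{-1}$. ∎

### Step 2. Projections

Dividing the maps $T_\alpha$ by $\max\{C_p,C_q\}$, we may assume that $C_p=C_q=1$. Put $K=2(\gamma+\delta)$, so that $B=2K$.

If $f$ is a projection of trace $m\in[0,\infty]$, then $\mu(f)=\chi_{[0,m)}$, and (1) gives
$$S\mu(f)(t)=\psi(t/m),\qquad\text{where }\ \psi(u)=\min\{u^{-1/p'},u^{-1/q'}\}.\tag{4}$$
Here $u^{-1/\infty}=1$, and $\psi$ takes its limiting values at $0$ and $\infty$. We claim that for every projection $f\in X$ there is $a_f\in L^0(\mathcal N)_+$ with
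$$T_\alpha(f)\le a_f\quad\text{for all }\alpha,\qquad\mu(a_f)\le K\,S\mu(f).\tag{5}$$

If $m=0$, take $a_f=0$. If $m=\infty$, then $q=\infty$, and $a_f=1$ works because $K\ge1$.

Now let $0<m<\infty$. Put $t_k=2^{kp}$ for $k\ge1$ and $t_k=2^{kq}$ for $k\le0$. Apply the hypothesis at height $\lambda_k=2^{-k}$, with exponent $p$ for $k\ge1$ and exponent $q$ for $k\le0$. This gives projections $e_k$ with
$$\sigma(e_k^\perp)\le t_km,\qquad e_kT_\alpha(f)e_k\le2^{-k}.$$
If $q=\infty$, use only $k\ge0$, with $t_0=0$ and $e_0=1$.

Let $b_k=K\psi(t_{k+1})$. The quotient $2^{-l}/\psi(t_l)$ is the $l$-th term of $\gamma$ for $l\ge1$, and of $\delta$ for $l\le0$. Therefore
$$\sum_k\frac{\lambda_k}{b_k}=\frac2K\sum_k\frac{2^{-(k+1)}}{\psi(t_{k+1})}=\frac{2(\gamma+\delta)}K=1 .$$
Let $a_f$ be the majorant given by the Lemma. Every $t>0$ lies in some interval $[t_km,t_{k+1}m)$, and there
$$\mu_t(a_f)\le b_k=K\psi(t_{k+1})\le K\psi(t/m).$$
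This proves (5).

### Step 3. Summation

Let $x$ be as in (i), and put $f_j=\chi_{(2^j,\infty)}(x)$ for $j\in\mathbb Z$. Then $\mu(f_j)$ is the indicator of $\{\mu(x)>2^j\}$. The scalar inequalities $v\le\sum_{j:\,2^j<v}2^j\le2v$ give
$$x\le\sum_j2^jf_j,\qquad\sum_j2^j\mu(f_j)\le2\mu(x).\tag{6}$$

Since $S\mu(x)$ is decreasing, $S\mu(x)(1)$ is finite. From $2^jf_j\le x$ and (4),
$$\min\{\tau(f_j)^{1/p'},\tau(f_j)^{1/q'}\}\le2^{-j}S\mu(x)(1).\tag{7}$$
In particular $\tau(f_j)<\infty$ if $q<\infty$, so $f_j\in X$ in all cases.

By (5) and (6), for every $t>0$,
$$\sum_j2^j\int_0^t\mu(a_{f_j})\le K\int_0^tS\Big(\sum_j2^j\mu(f_j)\Big)\le2K\int_0^tS\mu(x)<\infty .$$
By (D), the series
$$a=\sum_j2^ja_{f_j}$$
converges in $L^1(\mathcal N)+\mathcal N$, and $\mu(a)\prec\prec B\,S\mu(x)$.

It remains to show that $T_\alpha(x)\le a$. Consider
$$w=\sum_j|j|\,2^jf_j .$$
Since $\|f_j\|_{r,1}=r\,\tau(f_j)^{1/r}$, inequality (7) gives
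$$\|2^jf_j\|_{p,1}=O\big(2^{-j(p'/p-1)}\big)\quad(j\to+\infty),\qquad\|2^jf_j\|_{q,1}=O\big(2^{j(1-q'/q)}\big)\quad(j\to-\infty).$$
If $q=\infty$, replace the second estimate by $\|2^jf_j\|\le2^j$. Both tails decay geometrically, so $w\in X_+$.

By (6), $x\le\sum_{|j|\le n}2^jf_j+w/n$ for every $n\ge1$. Hence $x\in X_+$, and order preservation and sublinearity give
$$T_\alpha(x)\le\sum_{|j|\le n}2^jT_\alpha(f_j)+\frac1nT_\alpha(w)\le a+\frac1nT_\alpha(w).$$
Letting $n\to\infty$ proves (i).

For (ii), let $x\in E(\mathcal M)_+$. Then $S\mu(x)\in E\subset L^1+L^\infty$, so (i) applies. Full symmetry gives
$$\|a\|_{E(\mathcal N)}\le B\,\|S\mu(x)\|_E\le B\,\|S\|_{E\to E}\,\|x\|_{E(\mathcal M)}.\qquad∎$$

## 5. Consequences

**The Marcinkiewicz theorem.** For $p'<r<q'$, Minkowski's inequality in (1) gives
$$\|S\|_{L^r\to L^r}\le\frac r{r-p'}+\frac r{q'-r}.$$
Given $p<r<q$, take $p'=(p+r)/2$ and $q'=(q+r)/2$. Then (ii) yields strong type $(r,r)$, with a constant that is $O((r-p)^{-2})$ as $r\downarrow p$ and, for finite $q$, $O((q-r)^{-2})$ as $r\uparrow q$. For $p=1$ and $q=\infty$, the order $(r-1)^{-2}$ is optimal already for the noncommutative Doob inequality [10].

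**Dirksen's Calderón-type bound.** For nonnegative decreasing $g$ and $r\in\{p',q'\}$, formula (1) gives $Sg(t)\le t^{-1/r}\|g\|_{r,1}$. Since $r>1$, the hypothesis of (i) holds for every positive $x\in L^{p',1}(\mathcal M)+L^{q',1}(\mathcal M)$. So (i) contains [6, Theorem 4.3], from which the Orlicz moment inequality [6, Theorem 5.5] is deduced there by a commutative argument.
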